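\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{\textbf{Exact rates of asymptotic independence\\ in random $m$-ary search trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern, Fuchs, Hwang and Neininger proved that the space requirement and the key or node path length of a random $m$-ary search tree are asymptotically independent, in the sense of weak convergence, when $3\le m\le26$. For every $m\ge3$ we find the exact asymptotics of the total variation distance from independence and of the mutual information. For $m\le13$ the distance is of order $n^{-1/2}$ for keys and $n^{-1/2}\log n$ for nodes. For $14\le m\le26$ it is a smaller negative power of $n$ times a periodic function, and for $m\ge27$ it is asymptotically periodic. The periodic functions have no zeros. For $m\le26$ we also determine how far the space requirement can be conditioned away from its mean before the law of the path length changes. The proofs combine exponential tilting with Fourier inversion.
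\end{abstract}

\section{Introduction}

Random $m$-ary search trees are a standard example of a \emph{phase change} in the analysis of algorithms. The number $S_n$ of nodes needed to store $n$ randomly ordered keys is asymptotically normal for $3\le m\le26$, and has larger, oscillating fluctuations for $m\ge27$. The key path length $K_n$ and the node path length $N_n$ have a limit law for every $m$. Chern, Fuchs, Hwang and Neininger \cite{CFHN} studied these parameters jointly. Their main result is that, for $X_n\in\{K_n,N_n\}$ and $3\le m\le26$, the normalized pair $(S_n,X_n)$ converges weakly to a pair of independent variables. For $m\ge27$ they describe a periodic joint behavior.

Weak convergence gives no rate, and it misses dependence on finer scales. This is a real limitation here: in the weak sense $S_n$ is also asymptotically independent of the pair $(K_n,N_n)$, although it can be recovered from that pair to first order (Section~\ref{sec-ext}). We therefore ask how much $X_n$ really says about $S_n$. With $p_{kl}=\Prob(S_n=k,X_n=l)$ and marginals $p_{k\cdot},p_{\cdot l}$, let
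\[
\DD_n=\frac12\sum_{k,l}|p_{kl}-p_{k\cdot}p_{\cdot l}|,\qquad
\II_n=\sum_{k,l}p_{kl}\log\frac{p_{kl}}{p_{k\cdot}p_{\cdot l}}
\]
be the total variation distance from independence and the mutual information. Let $\alpha$ be the second largest real part of a zero of
\begin{equation}\label{indicial}
P(z)=z(z+1)\cdots(z+m-2)-m!.
\end{equation}
We show that $\DD_n\asymp\ve_n$ and $\II_n\asymp\ve_n^2$, with explicit leading terms, where
\begin{equation}\label{eps}
\ve_n=\begin{cases}
n^{-1/2},&\text{if }3\le m\le13,\ X_n=K_n;\\
n^{-1/2}\log n,&\text{if }3\le m\le13,\ X_n=N_n;\\
n^{\alpha-3/2},&\text{if }14\le m\le26;\\
1,&\text{if }m\ge27.
\end{cases}
\end{equation}
Thus \emph{the change at $m=14$, found in \cite{CFHN} for the covariance, is a change in the dependence itself}. For $m\ge14$ the normalized covariance passes through zero periodically, but $\DD_n/\ve_n$ stays away from zero.

For $m\le26$ these estimates come from a conditional local limit theorem. It shows that \emph{fixing the exact value of $S_n$ leaves the law of $X_n$ asymptotically unchanged in total variation, as long as that value is within $o(1/\ve_n)$ standard deviations of the mean}. This range cannot be enlarged to $O(1/\ve_n)$.

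\section{$M$-ary search trees}

Fix $m\ge3$. The first $m-1$ keys of a sequence are stored in the root. They divide the other keys into $m$ intervals, from which the $m$ subtrees are built in the same way. A node with $m-1$ keys is \emph{full}. A tree with $j$ keys has $j+1$ \emph{gaps} in which the next key can fall. The input is a uniformly random permutation of $n$ keys.

\subsection{Space requirement and total path lengths}

Let $S_n$ be the number of nodes, $K_n$ the sum of the depths of the keys and $N_n$ the sum of the depths of the nodes. For $n\ge m-1$, the subtree sizes $(I_1,\dots,I_m)$ are uniform on the nonnegative solutions of $\sum_r(I_r+1)=n+1$. Given these sizes, the subtrees are independent random $m$-ary search trees. With $\tilde S_n=S_n+1/(m-1)$,
\begin{equation}\label{rec}
\tilde S_n=\sum_r\tilde S^{(r)}_{I_r},\qquad
X_n=\sum_r\bigl(X^{(r)}_{I_r}+\chi\tilde S^{(r)}_{I_r}\bigr)+\kappa_n .
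\end{equation}
Here $(\chi,\kappa_n)=(0,n-m+1)$ for $X_n=K_n$, and $(\chi,\kappa_n)=(1,-m/(m-1))$ for $X_n=N_n$.

Let $H_k$ be the harmonic numbers, $\phi=1/(2(H_m-1))$ and $\mu_n=\E S_n$. A bar denotes centering. We put $\hat X_n=\bar X_n/L_n$, where $L_n=n+1$ for $K_n$ and $L_n=\phi(n+1)$ for $N_n$.

\subsection{A summary of known results}

We use the following facts from \cite{CFHN}, which builds on \cite{CH,FK04,Mah,MP,NR}. The zeros of \eqref{indicial} are simple, and $2$ is the only one with real part larger than $\alpha$. We have $\alpha<1$ for $m\le13$, $1<\alpha<\frac32$ for $14\le m\le26$, and $\frac32<\alpha<2$ for $m\ge27$. For $m\ge14$ the zeros with real part $\alpha$ are $\lambda=\alpha+i\beta$ and $\bar\lambda$, with $\beta>0$. The means satisfy
\begin{equation}\label{means}
\begin{gathered}
\E\tilde S_n=\phi(n+1)+O(n^{\alpha-1}),\qquad \E X_n/L_n=2\phi\log n+\mathrm{const}+o(1),\\
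\mu_n=\phi n+\Re(\theta n^{\lambda-1})+o(n^{\alpha-1})\qquad(m\ge14),
\end{gathered}
\end{equation}
where $2/\theta=\Gamma(\lambda)\lambda(\lambda-1)\sum_{0\le j\le m-2}(j+\lambda)^{-1}$. For $m\le26$, $S_n$ is asymptotically normal and $\V(S_n)\sim C_Sn$ with $C_S>0$. For $m\le13$,
\begin{equation}\label{cov}
\Cov(S_n,K_n)=C_Rn+o(n),\qquad \Cov(S_n,N_n)\sim2\phi C_Sn\log n.
\end{equation}
It is not shown in \cite{CFHN} that $C_R\ne0$; we prove that $C_R>0$.

Let $V=(V_1,\dots,V_m)$ be uniform on the simplex. The variable $b(V)=1+2\phi\sum_rV_r\log V_r$ is bounded and centered. Take independent copies $V_w$ of $V$, indexed by the words $w$ over $\{1,\dots,m\}$, and put $\Pi_\emptyset=1$ and $\Pi_{wr}=\Pi_wV_{w,r}$. Define
\[
K=\sum_{k\ge0}\sum_{|w|=k}\Pi_wb(V_w),\qquad M_k=\sum_{|w|=k}\Pi_w^{\lambda-1}\quad(m\ge14).
\]
Then $\hat X_n\to K$ in distribution and with second moments, and $C_K=\V(K)>0$. The sequence $M_k$ is a martingale with mean one. For $m\ge27$, $\theta M_k$ has an $L_2$-limit $\Lambda$, and $(K,\Lambda)$ is, up to scaling the first coordinate, the fixed point in \cite{CFHN}. With $\Lambda_\tau=\Re(e^{i\tau}\Lambda)$, the periodic theorem there reads
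\begin{equation}\label{periodic}
\ell_2\Bigl(\bigl((S_n-\phi n)/n^{\alpha-1},\hat X_n\bigr),(\Lambda_{\beta\log n},K)\Bigr)\to0,
\end{equation}
where $\ell_2$ is the minimal $L_2$-metric.

The closest earlier local results are univariate. Hwang \cite{Hw} proved convergence rates and a local limit theorem for $S_n$ when $m\le26$. Bollob\'as, Fill and Riordan \cite{BFR} proved a local limit theorem for the path length when $m=2$. Smooth densities of such limit laws are studied in \cite{FJ,Le}, and Gaussian fluctuations around the periodic terms for $m\ge27$ in \cite{Mu}. We know of no earlier estimate of $\DD_n$ or $\II_n$.

\subsection{Total variation, information and phase changes}

Let
\[
\Psi(z)=\E e^{zK},\qquad h(z)=\lim_{k\to\infty}\E[M_ke^{zK}]\quad(m\ge14).
\]
We shall see that these functions are entire and, for $m\le26$, decay exponentially on the imaginary axis. Thus $K$ has a real analytic density $f$. Define
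\[
g(y)=\frac1{2\pi}\int e^{-ity}\bigl(h(it)-\Psi(it)\bigr)\dd t,\qquad
g_n=\frac1{\sqrt{C_S}}\begin{cases}
-C_Rf',&\text{if }m\le13,\ X_n=K_n;\\
-2C_Sf',&\text{if }m\le13,\ X_n=N_n;\\
\Re(\theta n^{i\beta}g),&\text{if }14\le m\le26.
\end{cases}
\]

\begin{thm}\label{thm-small}
Assume $3\le m\le26$. Then
\[
\DD_n\sim\frac{\ve_n}{\sqrt{2\pi}}\int|g_n|,\qquad
\II_n\sim\frac{\ve_n^2}{2}\int\frac{g_n^2}{f},
\]
and both integrals are bounded away from $0$ and $\infty$.
\end{thm}

For $m\le13$ this can be expressed through the correlation coefficient $\rho_n$ of $S_n$ and $X_n$:
\[
\DD_n\sim\rho_n\sqrt{\frac{C_K}{2\pi}}\int|f'|,\qquad \II_n\sim\frac{\rho_n^2}2\,C_K\int\frac{(f')^2}{f}.
\]

\begin{thm}\label{thm-large}
Assume $m\ge27$. The pair $(\Lambda_\tau,K)$ has a bounded continuous density $f_\tau$, and uniformly in $k,l$,
\[
n^{\alpha-1}L_n\,p_{kl}=f_{\beta\log n}\Bigl(\frac{k-\phi n}{n^{\alpha-1}},\frac{l-\E X_n}{L_n}\Bigr)+o(1).
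\]
Let $\DD(\tau)$ and $\II(\tau)$ be the distance from independence and the mutual information of $(\Lambda_\tau,K)$. These functions are finite, continuous, $\pi$-periodic and strictly positive, and
\[
\DD_n=\DD(\beta\log n)+o(1),\qquad \II_n=\II(\beta\log n)+o(1).
\]
\end{thm}

Theorem~\ref{thm-small} follows from a stronger statement: the regression of the event $X_n=l$ on $S_n$ is nearly linear.

\begin{thm}\label{thm-cond}
Assume $3\le m\le26$, and write $x=(k-\mu_n)/\sqrt{\V(S_n)}$ and $y=(l-\E X_n)/L_n$. There is $c>0$ such that, for large $n$, uniformly in integers $k,l$ with $|x|\le c/\ve_n$, we have $p_{k\cdot}>0$ and
\begin{equation}\label{regression}
\Prob(X_n=l\mid S_n=k)=p_{\cdot l}+\frac{k-\mu_n}{\V(S_n)}\,w_l
+O\Bigl((1+x^2)\ve_n^2\,\frac{e^{-c|y|}}n\Bigr),
\end{equation}
where $w_l=\E[\bar S_n;X_n=l]$. Moreover, uniformly in $l$,
\begin{equation}\label{local}
L_n\,p_{\cdot l}=f(y)+o(e^{-c|y|}),\qquad
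\frac{L_nw_l}{\ve_n\sqrt{\V(S_n)}}=g_n(y)+o(e^{-c|y|}).
\end{equation}
\end{thm}

Summing over $l$, and decreasing $c$ if necessary, gives the following.

\begin{cor}
Assume $3\le m\le26$ and $|k_n-\mu_n|\le c\sqrt n/\ve_n$. The total variation distance between the law of $X_n$ given $S_n=k_n$ and the law of $X_n$ tends to zero if and only if $k_n-\mu_n=o(\sqrt n/\ve_n)$. In the first three cases of \eqref{eps}, this threshold is $n$, $n/\log n$ and $n^{2-\alpha}$.
\end{cor}

Section~\ref{sec-gf} bounds the joint generating function. Section~\ref{sec-local} derives the asymptotic formulas. Section~\ref{sec-pos} proves that their leading terms do not vanish, and Section~\ref{sec-ext} considers both path lengths together.

\section{Generating functions of space requirement and path lengths}\label{sec-gf}

\subsection{Preliminaries and asymptotic transfer}

The constants $c,C>0$ depend only on $m$ and on any indicated parameter, and may change from line to line. Write $j^{\overline k}$ for a rising factorial. From $\Prob(I_1=j)=\binom{n-1-j}{m-2}/\binom n{m-1}$ we get
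\begin{equation}\label{split}
\begin{gathered}
\Prob(I_1=j)\le\frac{m-1}n,\qquad \E(I_1+1)^p\le C_p(n+1)^p\quad(p>-1),\\
\E\sum_r(I_r+1)^{\overline k}=q_k(n+1)^{\overline k},\qquad q_k=\frac{m!\,k!}{(m+k-1)!}=m\E V_1^k.
\end{gathered}
\end{equation}
Note that $q_2\le\frac12$ and $q_k\to0$.

\begin{lem}\label{lem-transfer}
Let $a_n=b_n$ for $n<m-1$, and $a_n=m\E a_{I_1}+b_n$ for $n\ge m-1$. We call $b_n$ the toll of $a_n$. Then
\[
a_n=b_n+2\phi(n+1)\sum_{j<n}\frac{b_j}{(j+1)(j+2)}
+O\Bigl((n+1)^{\alpha-1}\sum_{j<n}\frac{|b_j|}{(j+1)^{\alpha}}\Bigr).
\]
\end{lem}
\begin{proof}
This is a form of the exact transfer theorem of \cite{CH,FK05}. The generating functions satisfy $P((1-z)\frac{\mathrm d}{\mathrm dz})(A-B)=m!B$ and $A-B=O(z^{m-1})$. Partial fractions give
\[
a_n=b_n+\sum_{P(\varrho)=0}\frac{m!}{P'(\varrho)}\sum_{j<n}\frac{b_j}{j+1}\prod_{j<k<n}\frac{k+\varrho}{k+1}.
\]
The zero $\varrho=2$ gives the main sum. For the other zeros, the product is $O(((n+1)/(j+1))^{\alpha-1})$.
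\end{proof}

We also use the classical two-constants theorem on a half-disc. If $F$ is analytic with $|F|\le B_1$ in the unit disc, and $|F|\le B_0\le B_1$ on a diameter, then
\begin{equation}\label{two}
|F(z)|\le B_0(B_1/B_0)^{2|z|}.
\end{equation}

\begin{lem}\label{lem-h}
The function $\Psi$ is entire. For $m\ge14$ the limit $h$ exists and is entire, $h(0)=1$, and
\begin{equation}\label{fixed}
\Psi(z)=\E\Bigl[e^{zb(V)}\prod_r\Psi(V_rz)\Bigr],\quad
h(z)=\E\Bigl[e^{zb(V)}\sum_rV_r^{\lambda-1}h(V_rz)\prod_{r'\ne r}\Psi(V_{r'}z)\Bigr].
\end{equation}
\end{lem}
\begin{proof}
Let $\Pi_k^*=\max_{|w|=k}\Pi_w$. Then $\Prob(\Pi_k^*\ge k^{-2})\le k^{2p}q_p^k$ for every $p$. Hence $Q=\sum_w\Pi_w^2\le\sum_k\Pi_k^*$ has all exponential moments. Hoeffding's lemma, applied level by level, gives $\E\exp(2xK-Cx^2Q)\le1$ for real $x$. By the Cauchy--Schwarz inequality, $\Psi(x)<\infty$.

We have $M_{k+1}-M_k=\sum_{|w|=k}\Pi_w^{\lambda-1}\xi_w$, where $\xi_w=\sum_rV_{w,r}^{\lambda-1}-1$ is bounded and centered. Let $K_w$ be the copy of $K$ built from the words beginning with $w$. Since $\xi_w$ is independent of $(\Pi_w,K-\Pi_wK_w)$,
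\[
\E[\Pi_w^{\lambda-1}\xi_we^{zK}]=\E\bigl[\Pi_w^{\lambda-1}\xi_we^{zK}(1-e^{-z\Pi_wK_w})\bigr].
\]
The last factor is at most $\Pi_w|zK_w|e^{|zK_w|}$ in modulus. The Cauchy--Schwarz and Minkowski inequalities now give, locally uniformly in $z$,
\[
|\E[(M_{k+1}-M_k)e^{zK}]|\le C_z\Bigl\|\sum_{|w|=k}\Pi_w^\alpha\Bigr\|_2\le C_z(m\E V_1^\alpha)^{k/2}.
\]
This is summable because $\alpha>1$. Decomposing at the root gives \eqref{fixed}.
\end{proof}

\subsection{Exponential tilting}

In this subsection $m\le26$. In the first three cases of \eqref{eps}, let
\[
\delta_n=1,\qquad \delta_n=1/\log(n+e),\qquad \delta_n=(n+1)^{1-\alpha},
\]
respectively. Then $\delta_n$ is nonincreasing and $\delta_n\ve_n\sim n^{-1/2}$. Put $\gamma=\alpha-1$ if $m\ge14$. If $m\le13$, fix $\gamma$ with $\max(\alpha-1,-\frac12)<\gamma<0$. With $\gamma_+=\max(\gamma,0)$, we have $|\gamma|<\frac12$ and $\delta_n(n+1)^{\gamma_+}\le1$. Define
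\[
p_n(u)=\E e^{u\tilde S_n},\qquad
\omega_n(u)=\frac{\prod_rp_{I_r}(u)}{p_n(u)},\qquad
\nu_n(u)=\frac{\E[X_ne^{u\tilde S_n}]}{p_n(u)}.
\]
By \eqref{rec}, $\E\omega_n(u)=1$.

\begin{lem}\label{lem-tilt}
For complex $|u|\le c\delta_n$ we have $p_n(u)=e^{\ell_n(u)}$ with $\ell_n$ analytic, and
\begin{itemize}
\item[(a)] $\ell_n(u)=u\E\tilde S_n+O((n+1)|u|^2)$;
\item[(b)] $|\omega_n(u)-1|\le\frac12$ always, and $\E|\omega_n(u)-1|\le C|u|(n+1)^\gamma$;
\item[(c)] $|\nu_n(u)-\nu_n(0)|\le C(n+1)|u|/\delta_n$.
\end{itemize}
\end{lem}
\begin{proof}
For $j<m-1$ put $\ell_j=b_j=u\tilde S_j$. For $m-1\le j\le n$ define inductively
\[
Y=\sum_r\ell_{I_r},\qquad b_j=\log\E e^{\bar Y},\qquad \ell_j=\E Y+b_j,
\]
where the split is that of a tree with $j$ keys. Then $e^{\ell_j}=p_j$, and $\ell_j$ has toll $b_j$. We claim that $b_j$ is well defined and $|b_j|\le A|u|^2(j+1)^{2\gamma}$, for a suitable $A$ and $c\le1/A$.

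Assume this below $j$, and let $\varkappa=2\phi\sum_{k<j}b_k/((k+1)(k+2))$. Lemma~\ref{lem-transfer} gives, for $k<j$,
\[
|\ell_k-\varkappa(k+1)|\le C|u|(k+1)^\gamma+CA|u|^2(k+1)^{\gamma+\gamma_+}\le C|u|(k+1)^\gamma,
\]
with $C$ independent of $A$. The linear term drops out of $\bar Y$, because $\sum_r(I_r+1)$ is constant. Hence
\[
|\bar Y|\le C|u|\Bigl((j+1)^\gamma+\sum_r(I_r+1)^\gamma\Bigr)\le Cc.
\]
For small $c$ it follows that $|b_j|\le C\E|\bar Y|^2\le C|u|^2(j+1)^{2\gamma}$, which closes the induction. Since $2\gamma<1$, Lemma~\ref{lem-transfer} gives (a). The identity $\omega_j=e^{\bar Y-b_j}$ gives (b).

For (c), \eqref{rec} gives
\begin{equation}\label{nabla}
\E[\omega_j(u)\nabla_j(u)]=0,\qquad
\nabla_j(u):=\kappa_j+\sum_r\bigl(\nu_{I_r}(u)+\chi\ell'_{I_r}(u)\bigr)-\nu_j(u).
\end{equation}
By \eqref{means}, $\nabla_j(0)=O(j+1)$. Let $e_j=\nu_j(u)-\nu_j(0)$ and $M=\max_{j\le n}|e_j|/(j+1)$. By \eqref{nabla}, the toll of $e_j$ is
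\[
\E\Bigl[(\omega_j(u)-1)\Bigl(\nabla_j(0)+\sum_re_{I_r}\Bigr)\Bigr]
+\chi\E\Bigl[\omega_j(u)\sum_r\bigl(\ell'_{I_r}(u)-\ell'_{I_r}(0)\bigr)\Bigr].
\]
By (a), (b) and Cauchy's estimate, this is at most $C(M+1)|u|(j+1)^{1+\gamma}+C\chi|u|(j+1)$ in modulus. Lemma~\ref{lem-transfer} then gives $M\le C(M+1)|u|/\delta_n$, and (c) follows for small $c$.
\end{proof}

For real $|a|\le c\delta_n$, let $\Prob_a$ be the law of the tree reweighted by $e^{a\tilde S_n}/p_n(a)$. Under $\Prob_a$, the root split has density $\omega_n(a)\in[\frac12,\frac32]$ with respect to the uniform split, and the subtrees are conditionally independent with laws $\Prob_a$. For $m\ge27$ we use only $a=0$.

Let $\mathcal H_n$ be the height. Summing $(j+1)^{\overline k}$ over the subtree sizes $j$ at depth $d$ and using \eqref{split}, we obtain, for every $k$,
\begin{equation}\label{height}
\Prob_a(\mathcal H_n\ge d)\le(n+1)^{\overline k}(3q_k/2)^d.
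\end{equation}

The main estimate concerns the quotient
\[
G_n(u,\zeta)=\E\bigl[e^{u\tilde S_n+\zeta\hat X_n}\bigr]/p_n(u).
\]

\begin{pro}\label{pro-complex}
If $|\Re\zeta|\le1$, $T=1+|\Im\zeta|$ and $|u|\le c\delta_nT^{-10}$, then $|G_n(u,\zeta)|\le e^{CT}$.
\end{pro}
\begin{proof}
We may assume that $n$ is large. We may also assume $T\le n^{1/10}$, since otherwise $|u|\le c/n$ and $|G_n(u,\zeta)|\le CG_n(0,\Re\zeta)$. Put
\[
v=\zeta/L_n,\qquad D=\lfloor cn\delta_nT^{-2}\rfloor\ge n^{1/4},\qquad u_d=u+\chi dv.
\]
For $d\le D$ we have $|u_d|\le Cc\delta_n/T$ and $|\Re u_d|\le CD/n$. So Lemma~\ref{lem-tilt} applies at each $u_d$.

\paragraph{A truncated recurrence.}
Let $F_j(u)=\exp(\ell_j(u)+v\nu_j(u))$. For $j\le n$ and $d\le D$, define $Z_{j,d}=F_j(u_d)$ if $d=D$ or $j<m-1$, and otherwise
\[
Z_{j,d}=e^{v\kappa_j}\,\E\prod_rZ_{I_r,d+1}.
\]
Without the stopping rule at $d=D$, this recurrence would compute $\E e^{u_d\tilde S_j+vX_j}$.

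The ratios $R_{j,d}=Z_{j,d}/F_j(u_d)$ equal $1$ in the stopped cases. Otherwise, Taylor's formula for $\ell_{I_r}$ and $\nu_{I_r}$ at $u_d$ gives
\[
R_{j,d}=\E\Bigl[W\prod_rR_{I_r,d+1}\Bigr],\qquad
W=\omega_j(u_d)\exp\Bigl(v\nabla_j(u_d)+O\bigl(|v|^2(j+1)/\delta_j\bigr)\Bigr).
\]
Write $z=|v|(j+1)$. The error in the exponent is $O(\min(1,z^2))$. Also $\nabla_j(u_d)=\nabla_j(0)+O((j+1)/T)$, where $\nabla_j(0)$ is real and $O(j+1)$. Therefore $|W|\le C_1$ always. For $z\le1$ we have $|W|\le\frac32+Cz$ and, by \eqref{nabla}, $\E W=1+O(z^2)$.

\paragraph{Small subtrees.}
We use an induction of the kind introduced by R\"osler \cite{Ro}. We claim that $|R_{j,d}-1|\le A|v|^2(j+1)^{\overline2}$ for $z\le z_0$. If this holds for the subtrees, then by \eqref{split},
\[
|R_{j,d}-1|\le Cz^2+\bigl(\tfrac32+Cz_0\bigr)e^{2Az_0^2}q_2\,A|v|^2(j+1)^{\overline2}.
\]
Since $\frac32q_2\le\frac34$, the claim follows for $A=8C$ and small $z_0$. In particular, $|R_{j,d}|\le2$ for $z\le z_0$.

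\paragraph{Large subtrees.}
Choose $\eta\in(0,1)$ with $C_1\eta^m\le\eta/2$. We claim that $|R_{j,d}|\le\max(2,\eta e^{Bz})$ for a large constant $B$. Let $z>z_0$, and assume the claim for the subtrees. Their parameters $z_r=|v|(I_r+1)$ add up to $z$. By \eqref{split}, all of them satisfy $\eta e^{Bz_r}\ge2$, except with probability at most $C/B$. Hence, for large $B$,
\[
|R_{j,d}|\le C_1e^{Bz}(\eta^m+2^mC/B)\le\eta e^{Bz}.
\]
Together with Lemma~\ref{lem-tilt}(c), this gives $|Z_{n,0}|\le e^{CT}|p_n(u)e^{v\E X_n}|$.

\paragraph{Removing the truncation.}
The number $Z_{n,0}$ is the expectation of a product over the random tree. There is a factor $e^{v\kappa_j}$ for each full node of depth less than $D$, and a factor $F_j(u_d)$ for each stopped subtree. If $\mathcal H_n<D$, this product equals $e^{u\tilde S_n+vX_n}$.

The product is always at most $e^{CD}$ in modulus. Indeed, $\sum|\kappa_j|\le(n+1)D$, the gap counts of the stopped subtrees add up to $n+1$, and
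\[
|F_j(u_d)|\le p_j(\Re u_d)\,e^{\Re(v\nu_j(u_d))}\le\exp\bigl(C(j+1)(D+\log n)/n\bigr).
\]
Moreover, $|e^{u\tilde S_n+vX_n}|\le e^{C(D+\mathcal H_n)}$ and $|p_n(u)e^{v\E X_n}|\ge e^{-CD}$. So the truncation changes $G_n(u,\zeta)$ by at most $e^{CD}\E[e^{C\mathcal H_n};\mathcal H_n\ge D]$. This tends to zero by \eqref{height} with $k$ large.
\end{proof}

\subsection{Decay of the characteristic function}

Now $m\ge3$ is arbitrary. Put $\sigma_n=(n+1)^{\max(1/2,\alpha-1)}$.

\begin{lem}\label{lem-nondeg}
For large $j$ and $|a|\le c\delta_j$ (with $a=0$ if $m\ge27$), center the vector $(S_j/\sigma_j,\hat X_j)$ under $\Prob_a$. Its covariance matrix is uniformly positive definite, and its squared norm is uniformly integrable. For $m\le26$ it has uniformly bounded exponential moments of order one in each coordinate.
\end{lem}
\begin{proof}
Let $m\le26$. By Proposition~\ref{pro-complex}, $G_j$ is bounded on a fixed polydisc in $(u/\delta_j,\zeta)$. Cauchy's estimate and Lemma~\ref{lem-tilt}(a) give
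\begin{gather*}
\V_a(\hat X_j)=\V(\hat X_j)+O(|a|/\delta_j),\qquad \V_a(S_j)=\V(S_j)+O(j|a|/\delta_j),\\
\Cov_a(S_j,\hat X_j)=\partial_a\E_a\hat X_j=O(1/\delta_j)=o(\sqrt j).
\end{gather*}
The same two results bound the exponential moments.

Let $m\ge27$. By \eqref{periodic} and compactness, it suffices to show that $c_1\Lambda_\tau+c_2K$ is nonconstant unless $c_1=c_2=0$. Its conditional mean given the root split is $c_1\Re(e^{i\tau}\theta\sum_rV_r^{\lambda-1})+c_2b(V)$. Let $V_1=y\downarrow0$, keeping $V_1+V_2$ and the other coordinates fixed and positive. The conditional mean is then
\[
\mathrm{const}+c_1\Re(e^{i\tau}\theta y^{\lambda-1})+2\phi c_2y\log y+O(y).
\]
As $\alpha<2$, this is constant only if $c_1=c_2=0$.
\end{proof}

The next proof uses many disjoint subtrees of a size adapted to the frequency. A similar decomposition is used in \cite{BFR}.

\begin{pro}\label{pro-decay}
Let $\zeta=\xi+it$, $|t|\le\pi L_n$ and $|s|\le\pi$. Assume $|a|\le c\delta_n$ and $|\xi|\le c$ if $m\le26$, and $a=\xi=0$ if $m\ge27$. Then, for every $p$,
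\[
\bigl|\E_ae^{isS_n+\zeta\hat X_n}\bigr|\le C_p(1+|s|\sigma_n)^{-p}e^{-c|t|}.
\]
\end{pro}
\begin{proof}
Let $\varphi_j(s,\vartheta)=\E_ae^{isS_j+i\vartheta X_j}$ for $|\vartheta|\le\pi$. By \eqref{rec},
\begin{equation}\label{prod}
|\varphi_j(s,\vartheta)|\le\E_a\prod_r|\varphi_{I_r}(s+\chi\vartheta,\vartheta)|.
\end{equation}
Put $z_j=\|s\|\sigma_j+|\vartheta|(j+1)$, where $\|s\|$ is the distance to $2\pi\mathbb Z$.

\paragraph{A bound at one scale.}
We claim that there are $j_0$, $z_0>0$ and $q<1$ such that
\begin{equation}\label{onescale}
|\varphi_j(s,\vartheta)|\le q\qquad\text{if }j_0\le j+1\le n+1\text{ and }z_j\ge z_0.
\end{equation}
Take $j_0\ge3m$ large and $z_0$ small. If $z_j\le2mz_0$, Taylor's formula and Lemma~\ref{lem-nondeg} give $|\varphi_j|\le1-cz_j^2$.

If $j+1<mj_0$, the claim follows by compactness once we know that differences of possible values of $(S_j,X_j)$ generate $\mathbb Z^2$. To see this, vary one subtree of the root. A subtree with $m+1$ keys can have two or three nodes. A subtree with $2m-1$ keys can have subtree sizes $(m,0,\dots,0)$ or $(m-1,1,0,\dots,0)$; both choices give three nodes, and both path lengths differ by one. So $(1,*)$ and $(0,1)$ are differences.

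In the remaining case, use induction and \eqref{prod}. The largest subtree, of size $k$, has $k+1\ge(j+1)/m\ge j_0$. Since $\sigma_k\le(k+1)/2$, its parameter is
\[
\|s+\chi\vartheta\|\sigma_k+|\vartheta|(k+1)\ge\|s\|\sigma_k+\tfrac12|\vartheta|(k+1)\ge z_j/(2m)\ge z_0.
\]
This proves \eqref{onescale}.

\paragraph{Counting subtrees.}
Let $J\ge j_0$. Cut the tree into its maximal subtrees with fewer than $mJ$ gaps, and let $Y$ count those with at least $J$ gaps. We claim that
\begin{equation}\label{count}
\E_aq^Y\le Ce^{-c(n+1)/J}.
\end{equation}
Let $Q_j$ be the left side for a tree of size $j$. If $j+1\ge J$, then $Y\ge1$, as one sees by following largest subtrees. So $Q_j\le q$. Let $B\ge m$ be large, and take $c\le1$ with $e^{-cB}\ge\sqrt q$. Then $Q_j\le\sqrt q\,e^{-c(j+1)/J}$ for $J\le j+1\le BJ$. For larger $j$ this bound follows by induction. Indeed, some subtree of the root has fewer than $J$ gaps with probability at most $C/B$, so
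\[
Q_j=\E_a\prod_rQ_{I_r}\le e^{-c(j+1)/J}\bigl(q^{m/2}+e^mC/B\bigr)\le\sqrt q\,e^{-c(j+1)/J}.
\]

\paragraph{Conclusion.}
Iterate \eqref{prod} down to these maximal subtrees. One at depth $d$ has frequencies $(s+\chi d\vartheta,\vartheta)$. With $J=\max(j_0,z_0/|\vartheta|)$, the bounds \eqref{onescale} and \eqref{count} give $|\varphi_n|\le Ce^{-cn|\vartheta|}$.

If $|s|\sigma_n\le n|\vartheta|$, this also gives $|\varphi_n|\le Ce^{-c|s|\sigma_n}$. Otherwise, on the event $\mathcal H_n\le n/(2\sigma_n)$, every nonempty subtree has $\|s+\chi d\vartheta\|\ge|s|/2$. Take the least $J\ge j_0$ with $|s|\sigma_{J-1}\ge2z_0$. Then $(n+1)/J\ge c|s|\sigma_n$, and by \eqref{height},
\[
|\varphi_n|\le Ce^{-c|s|\sigma_n}+\Prob_a\bigl(\mathcal H_n>n/(2\sigma_n)\bigr)\le C_p(1+|s|\sigma_n)^{-p}.
\]
The geometric mean of the bounds in $s$ and in $\vartheta$ proves the proposition for $\xi=0$. For $m\le26$, the expectation is bounded in $|\xi|\le1$ by Proposition~\ref{pro-complex}, and its modulus is periodic in $t$. Apply \eqref{two} to the unit disc around $it$ to extend the bound to $|\xi|\le\frac14$.
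\end{proof}

\section{Bivariate local asymptotics}\label{sec-local}

We prove the three theorems here, except for the positivity statements, which are proved in Section~\ref{sec-pos}.

\subsection{Path length and space requirement. I. $m\ge27$}

\paragraph{Proof of Theorem~\ref{thm-large}.}
Let $n\to\infty$ along a sequence with $n^{i\beta}\to e^{i\tau}$; every $\tau$ arises in this way. By \eqref{periodic}, the normalized characteristic functions converge to that of $(\Lambda_\tau,K)$. By Proposition~\ref{pro-decay}, they are bounded on their period rectangles by $C(1+|s|)^{-2}e^{-c|t|}$. The same bound then holds for the limits, uniformly in $\tau$. Fourier inversion gives the density $f_\tau$, its continuity in $\tau$, and uniform convergence of the rescaled joint and marginal probabilities.

Regard these probabilities as step densities $F$. Scheff\'e's lemma gives $\DD_n\to\DD(\tau)$. The densities are uniformly bounded and have bounded second moments. Hence $F|\log F|\le CF^{3/4}$, and H\"older's inequality gives
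\[
\int_{|z|>R}F^{3/4}\le\Bigl(\int|z|^2F\Bigr)^{3/4}\Bigl(\int_{|z|>R}|z|^{-6}\Bigr)^{1/4}.
\]
So the joint and marginal entropies converge to finite limits, and $\II_n\to\II(\tau)$. The same argument shows that $\DD$ and $\II$ are continuous. They are $\pi$-periodic because $\Lambda_{\tau+\pi}=-\Lambda_\tau$.\qed

\subsection{Path length and space requirement. II. $3\le m\le26$}

\paragraph{Expansion in the tilt.}
Let $\zeta=\xi+it$ with $|\xi|\le c$ and $|t|\le\pi L_n$, and let $T=1+|t|$. In the disc $|u|\le c\delta_nT^{-10}$ we have $|G_n(u,\zeta)|\le e^{CT}$. On its real diameter, Proposition~\ref{pro-decay} gives $|G_n(u,\zeta)|\le Ce^{-cT}$. By \eqref{two}, a bound of the second form holds in a concentric disc whose radius is smaller by a constant factor. Therefore
\[
A_0(\zeta):=G_n(0,\zeta)=\E e^{\zeta\hat X_n},\qquad
A_1(\zeta):=\partial_uG_n(0,\zeta)=\E[\bar S_ne^{\zeta\hat X_n}]
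\]
satisfy
\begin{equation}\label{A01}
|A_0(\zeta)|+\delta_n|A_1(\zeta)|\le Ce^{-cT}.
\end{equation}
We claim that, for $u=a+is$ with $|a|\le c\delta_n$ and $|s|\le\pi$,
\begin{equation}\label{expansion}
\Bigl|\E_ae^{is\tilde S_n+\zeta\hat X_n}-\bigl(A_0(\zeta)+uA_1(\zeta)\bigr)\E_ae^{is\tilde S_n}\Bigr|
\le C\frac{|u|^2}{\delta_n^2}\,\frac{e^{-cT}}{(1+|s|\sqrt n)^{4}}.
\end{equation}
In half of the smaller disc, this follows from Taylor's formula for $G_n$ and Proposition~\ref{pro-decay}. Outside it, $1\le CT^{10}|u|/\delta_n$. There we bound each term separately, by Proposition~\ref{pro-decay} and \eqref{A01}, and absorb the powers of $T$ in $e^{-cT}$.

\paragraph{Proof of \eqref{regression}.}
We combine tilting with Bartlett's formula \cite{Ba} for conditional characteristic functions. By Lemma~\ref{lem-tilt}(a), we have $\ell_n'''=O(n/\delta_n)$ in a disc $|u|\le c\delta_n$, and $\ell_n''\asymp n$ on its real diameter. So for $|x|\le c/\ve_n$ there is a real $a$ with $\E_aS_n=k$, and
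\[
a=\frac{k-\mu_n}{\V(S_n)}+O(a^2/\delta_n),\qquad |a|/\delta_n\le C|x|\ve_n.
\]
Let $\varphi(s)=\E_ae^{is(S_n-k)}$. For $|s|\le c\delta_n$,
\[
\varphi(s)=e^{-\ell_n''(a)s^2/2}+O\bigl(\ve_n(\sqrt n|s|)^3e^{-cns^2}\bigr).
\]
For larger $|s|$ we use Proposition~\ref{pro-decay}. This gives
\[
2\pi\Prob_a(S_n=k)=\int_{-\pi}^\pi\varphi(s)\dd s\asymp n^{-1/2},\qquad
\int_{-\pi}^\pi s\varphi(s)\dd s=O(\ve_n/n).
\]
The ratio of the second integral to the first is $O(\ve_n^2\delta_n)$.

Conditioning on $S_n=k$ removes the tilt. Multiply the expression inside the modulus in \eqref{expansion} by $e^{-is(k+1/(m-1))}$, integrate over $s$, and divide by $\int\varphi$. Since $|u|/\delta_n\le C(|x|+|s|\sqrt n)\ve_n$, we obtain
\[
\E[e^{\zeta\hat X_n}\mid S_n=k]=A_0(\zeta)+\frac{k-\mu_n}{\V(S_n)}A_1(\zeta)+O\bigl((1+x^2)\ve_n^2e^{-cT}\bigr).
\]
Now apply $(2\pi L_n)^{-1}\int_{-\pi L_n}^{\pi L_n}e^{-\zeta y}(\,\cdot\,)\dd t$ with $\xi=c\,\mathrm{sgn}\,y$. This proves \eqref{regression}.

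Put $W_l=e^{-c|y|}/n$. The same inversion, applied to \eqref{A01} and to \eqref{expansion} with $s=0$, gives
\begin{equation}\label{dom}
p_{\cdot l}+\delta_n|w_l|\le CW_l,\qquad
\Prob_a(X_n=l)=p_{\cdot l}+aw_l+O(a^2\delta_n^{-2}W_l).
\end{equation}

\paragraph{The linear term.}
Put $v_n(t)=\delta_nA_1(it)$. In the first three cases of \eqref{eps}, define $v_n^*(t)$ to be
\[
C_Rit\Psi(it),\qquad 2C_Sit\Psi(it),\qquad
\tfrac12\Bigl(\theta n^{i\beta}(h-\Psi)(it)+\overline{\theta n^{i\beta}(h-\Psi)(-it)}\Bigr),
\]
respectively, with $v_0^*=0$.

\begin{lem}\label{lem-linear}
We have $v_n-v_n^*\to0$, locally uniformly.
\end{lem}
\begin{proof}
By Proposition~\ref{pro-complex} and Cauchy's estimate, $v_n$ and its derivatives are locally bounded, uniformly in $n$. Let $\hat V_r=(I_r+1)/(n+1)$. By \eqref{rec},
\[
\bar S_n=\sum_r\bar S^{(r)}_{I_r}+\Delta_n,\qquad
\hat X_n=\sum_r\hat V_r\hat X^{(r)}_{I_r}+\hat b_n+\frac\chi{L_n}\sum_r\bar S^{(r)}_{I_r},
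\]
where $\Delta_n$ and $\hat b_n$ depend only on the split. By \eqref{means}, $(\hat V,\hat b_n)\to(V,b(V))$ in distribution. Moreover, in $L_1$,
\[
\delta_n\Delta_n=\begin{cases}o(1),&\text{if }m\le13;\\
\Re\bigl(\theta n^{i\beta}(\sum_r\hat V_r^{\lambda-1}-1)\bigr)+o(1),&\text{if }m\ge14.\end{cases}
\]
Dropping the last term of $\hat X_n$ changes $v_n(t)$ by $O(\chi\delta_n|t|)=o(1)$. Hence, locally uniformly,
\[
v_n(t)=\E\Bigl[e^{it\hat b_n}\Bigl(\sum_r\frac{\delta_n}{\delta_{I_r}}v_{I_r}(\hat V_rt)\prod_{r'\ne r}\Psi(i\hat V_{r'}t)
+\delta_n\Delta_n\prod_r\Psi(i\hat V_rt)\Bigr)\Bigr]+o(1).
\]
Here $\delta_n/\delta_{I_r}\le1$, and $\delta_n/\delta_{I_r}-\hat V_r^{\gamma_+}\to0$ in probability. By \eqref{fixed}, $v_n^*$ satisfies the same relation. Thus the continuous function
\[
e(t)=\limsup_n\sup_{|t'|\le t}|v_n(t')-v_n^*(t')|
\]
satisfies $e(t)\le m\E[V_1^{\gamma_+}e(V_1t)]$.

Both $v_n$ and $v_n^*$ vanish at $0$, so $e(t)=O(t)$. For $m\ge14$, iterate the inequality and use $m\E V_1^\alpha<1$ to get $e=0$. For $m\le13$, the derivatives at $0$ agree in the limit by \eqref{cov}. Hence $e(t)=O(t^2)$, and $m\E V_1^2<1$ gives $e=0$.
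\end{proof}

By \eqref{A01}, $\Psi(it)$ decays exponentially. So does $h(it)$, by Lemma~\ref{lem-linear} and because $n^{i\beta}$ approaches every point of the unit circle. The function $v_n^*$ is the Fourier transform of $\sqrt{C_S}\,g_n$. Inversion and dominated convergence give \eqref{local} with errors $o(1)$. By \eqref{dom}, we have $f(y)+|g_n(y)|\le Ce^{-c|y|}$, and the errors are also $O(e^{-c|y|})$. Halving $c$ completes the proof of Theorem~\ref{thm-cond}.\qed

\paragraph{Proof of Theorem~\ref{thm-small}: total variation.}
By Lemma~\ref{lem-nondeg}, the values of $k$ with $|x|>c/\ve_n$ have total probability $O(e^{-c/\ve_n})$. This is smaller than any power of $1/n$. For the other $k$, sum the modulus of \eqref{regression} minus $p_{\cdot l}$ over $l$, and average over $k$. By \eqref{local},
\[
\DD_n=\frac{\ve_n}2\,\frac{\E|\bar S_n|}{\sqrt{\V(S_n)}}\int|g_n|+o(\ve_n)
=\frac{\ve_n}{\sqrt{2\pi}}\int|g_n|+o(\ve_n).
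\]

\paragraph{Proof of Theorem~\ref{thm-small}: mutual information.}
We need a bound that remains valid where $f$ is small. Since $\Prob_a(X_n=l)\ge0$, we may take $a=\pm c\delta_n\sqrt{p_{\cdot l}/W_l}$ in \eqref{dom}, as in Glaeser's inequality \cite{Gl}. This gives
\begin{equation}\label{glaeser}
\delta_n^2w_l^2\le Cp_{\cdot l}W_l,\qquad\text{and in the limit}\qquad g_n(y)^2\le Cf(y)e^{-c|y|}.
\end{equation}
In particular, $\int g_n^2/f$ is bounded.

Let $p_{l|k}=p_{kl}/p_{k\cdot}$ and $\Phi(z)=z\log z-z+1\ge0$. Then
\[
\II_n=\sum_{k,l}p_{k\cdot}p_{\cdot l}\,\Phi(p_{l|k}/p_{\cdot l}).
\]
The terms with a given $k$ add up to at most $p_{k\cdot}\log(1/p_{k\cdot})$. There are at most $n$ values of $k$, so those with $|x|>c/\ve_n$ are negligible. Let $i_l$ be the sum over the remaining $k$. We claim that $i_l\le C\ve_n^2W_l$.

If $p_{\cdot l}\ge\ve_n^2W_l$, this follows from $\Phi(z)\le(z-1)^2$, \eqref{regression} and \eqref{glaeser}. If $p_{\cdot l}<\ve_n^2W_l$, the same two estimates give $p_{l|k}\le C(1+x^2)\ve_n^2W_l$. Using $\sum_kp_{k\cdot}p_{l|k}\le p_{\cdot l}$, we get
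\[
i_l\le p_{\cdot l}+\sum_kp_{k\cdot}p_{l|k}\log\bigl(C(1+x^2)\bigr)+p_{\cdot l}\log\frac{\ve_n^2W_l}{p_{\cdot l}}\le C\ve_n^2W_l.
\]

Finally, $\Phi(1+z)=z^2/2+O(|z|^3)$. So on compact sets where $f>0$, Theorem~\ref{thm-cond} gives
\[
i_l=\frac{\ve_n^2}{2L_n}\Bigl(\frac{g_n(y)^2}{f(y)}+o(1)\Bigr).
\]
The zeros of the analytic function $f$ are isolated. Dominated convergence gives $\II_n=\frac12\ve_n^2\int g_n^2/f+o(\ve_n^2)$.

As $\int g_n^2/f\ge(\int|g_n|)^2$, it remains only to show that $\inf_n\int|g_n|>0$.

\section{Positivity of the leading terms}\label{sec-pos}

\subsection{The periodic case $m\ge14$}

\begin{pro}\label{pro-line}
Let $m\ge14$ and $R(x)=h(x)/\Psi(x)$. For no complex $\omega\ne0$ is $\Re(\omega R(x))$ constant on $x\ge0$.
\end{pro}

This gives both positivity statements for $m\ge14$. If $m\le26$ and $\Re(\omega g)\equiv0$, then Fourier transformation and analytic continuation give $\Re(\omega(h(x)-\Psi(x)))=0$ for real $x$. So $\int|\Re(\omega g)|$ is positive for $\omega\ne0$, and has a positive minimum on $|\omega|=|\theta|$. If $m\ge27$, then $\theta h(x)=\E[\Lambda e^{xK}]$. Independence of $\Lambda_\tau$ and $K$ would therefore make $\Re(e^{i\tau}\theta R)$ constant.

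\begin{proof}
The idea is that weighting by $e^{xK}$, with $x$ large, makes all but one of the $V_r$ very small. Their powers $V_r^{\lambda-1}$ then rotate as $x$ grows.

The function $\Omega(x)=\log\Psi(x)+2\phi x\log x$ is convex and continuous on $[0,\infty)$, with $\Omega(0)=0$ and $\Omega'(x)\to\infty$. By \eqref{fixed}, $\exp(x+\sum_r\Omega(xV_r)-\Omega(x))$ is a probability density with respect to the law of $V$. Writing $\Q_x$ for the resulting probability and expectation, we have
\begin{equation}\label{R}
R(x)=\Q_x\Bigl[\sum_rV_r^{\lambda-1}R(xV_r)\Bigr].
\end{equation}
Exchange the largest coordinate with the last. Put $U=1-V_m$ and $\epsilon=\epsilon(x)=(m!e^x)^{-1/(m-1)}$.

\paragraph{The weighted split.}
Fix $0<\eta\le1$. For large $x$, on the event $xU\le\eta$, the Lebesgue density of $(V_1,\dots,V_{m-1})$ is
\[
\epsilon^{1-m}\exp\Bigl(\Omega(x-xU)-\Omega(x)+\sum_{r<m}\Omega(xV_r)\Bigr).
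\]
By convexity, the exponent lies between $-xU\Omega'(x)-c_\eta$ and $-xU\Omega'(x-\eta)+c_\eta$, where $c_\eta\to0$ as $\eta\to0$. Integrating the lower bound and letting $\eta\to0$ gives $\liminf\epsilon x\Omega'(x)\ge1$.

If $xU>\eta$, convexity gives $\sum_r\Omega(xV_r)\le\Omega(x-\eta)+\Omega(\eta)$. Hence, for large $x$,
\begin{equation}\label{rare}
\Q_x(xU>\eta)\le\exp\bigl(x+\Omega(\eta)-\eta\Omega'(x-\eta)\bigr)\le\exp(-e^{cx}).
\end{equation}
Integrating the upper bound now gives $\limsup\epsilon x\Omega'(x-\eta)\le e^{c_\eta/(m-1)}$. Letting $\eta\to0$, we conclude that $\epsilon x\Omega'(x)\to1$. Therefore the density of $(V_1,\dots,V_{m-1})/\epsilon$ converges to $e^{-y_1-\dots-y_{m-1}}$. On $xU\le1$ it is bounded by $Ce^{-c(y_1+\dots+y_{m-1})}$.

\paragraph{An upper bound for $R$.}
Let $B(x)=e^{(2-\alpha)x/(m-1)}/\sqrt{1+x}$, so that $\epsilon B(x)\asymp\epsilon^{\alpha-1}/\sqrt x$ for large $x$. For large $x$ and $xU\le1$, we have $B(x-xU)\le B(x)(1-cxU)$. With \eqref{rare}, this gives
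\[
\Q_x\Bigl[\sum_rV_r^{\alpha-1}B(xV_r)\Bigr]\le B(x)-cx\epsilon B(x)+O(\epsilon^{\alpha-1})<B(x)\qquad(x\ge x_0).
\]
By \eqref{R}, the maximum of $|R|/B$ on an interval $[0,x_1]$ cannot be attained beyond $x_0$. Thus $|R|\le CB$.

\paragraph{Rotation.}
Use \eqref{R} again, together with $R(0)=1$ and the limit density above:
\begin{align*}
R(x)-\Q_x[R(xV_m)]
&=\Q_x[(V_m^{\lambda-1}-1)R(xV_m)]+\sum_{r<m}\Q_x[V_r^{\lambda-1}R(xV_r)]\\
&=O(\epsilon B(x))+(m-1)\Gamma(\lambda)\epsilon^{\lambda-1}+o(\epsilon^{\alpha-1}).
\end{align*}
The first error term is also $o(\epsilon^{\alpha-1})$. If $\Re(\omega R)$ were constant, we would get $\Re(\omega\Gamma(\lambda)\epsilon^{i\beta})\to0$ as $\epsilon\to0$. This is impossible, since $\beta\ne0$.
\end{proof}

\subsection{The constant $C_R$ for $3\le m\le13$}

For $N_n$ there is nothing to prove, as $C_S>0$. The next result settles $K_n$ and completes the proof of Theorem~\ref{thm-small}.

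\begin{pro}
For $3\le m\le13$ we have $C_R>0$.
\end{pro}
\begin{proof}
We use the familiar urn description of the growing tree; see, for example, \cite{Mu}. Each gap lies in an empty subtree or a non-full node. If this holds $j$ keys, give the gap its depth and the \emph{type} $j+2\in\{2,\dots,m\}$. For a function $u$ of the type, put $u(m+1)=u(2)$ and
\[
\cQ u(k)=k\bigl(u(k+1)-u(k)\bigr),\qquad \cL=1+\cQ,\qquad \langle u,u'\rangle=\sum_k\frac{2\phi}ku(k)u'(k).
\]
The space $\mathcal U=\{u:\langle u,1\rangle=0\}$ is invariant under $\cL$. The eigenvalues of $\cL$ on it are $\varrho-1$, for the zeros $\varrho\ne2$ of $P$, so they have negative real parts.

Let $U_n(u)$ be the sum of $u$ over all gaps. The next key falls in a uniform gap, of type $Y_n$ and depth $D_n$, say. It increases $U_n(u)$ by $\cL u(Y_n)$ and $K_n$ by $D_n$. Define $s,e\in\mathcal U$ by
\[
s(k)=\frac m{(m-1)(k-1)}-\mathbf 1_{k=2}-\phi,\qquad e(k)=\cL s(k)=\mathbf 1_{k=2}-\phi.
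\]
Then $U_n(s)=\tilde S_n-\phi(n+1)$. The total depth of the gaps is $K_n$ plus $m$ times the number of full nodes. Counting the child positions of full nodes shows that this equals $K_n+U_n(s+e)$, up to a deterministic term.

\paragraph{An identity for $C_R$.}
For $u,u'\in\mathcal U$, Lemma~\ref{lem-transfer} gives $\E U_n(u)=O(n^{\alpha-1})$. The sequences $\Cov(U_n(u),U_n(u'))$, $\Cov(U_n(u),K_n)$ and $(n+1)\E[u(Y_n)D_n]$ have tolls $O(n^{2\gamma})$, $O(n^{1+\gamma})$ and $O(n^\gamma)$, where $\gamma<0$. After division by $n$, they therefore have limits $\sigma(u,u')$, $c(u)$ and $d(u)$. Also $\Cov(u(Y_n),D_n)\to d(u)$ and $\Prob(Y_n=k)\to2\phi/k$.

Computing the increments of these three sequences under one insertion, and passing to the limit, gives
\begin{align*}
\sigma(u,u')&=\sigma(\cL u,u')+\sigma(u,\cL u')+\langle\cL u,\cL u'\rangle,\\
c(u)&=c(\cL u)+c(u)+\sigma(u,s+e)+d(\cL u),\\
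d(u)&=d(\cL u)+2\phi u(2).
\end{align*}
The last term arises because filling a node creates $m$ gaps of type $2$, one level deeper. Let $H(k)=H_k$. Summation by parts gives $\langle\cQ u,H\rangle=u(2)$ on $\mathcal U$, so $d(u)=-2\phi\langle u,H\rangle$.

Put $s_1=\cL^{-1}s$. The second relation gives $C_R=c(s)=-\sigma(s_1,s+e)-d(s)$. Applying the first relation to $(s_1,s_1)$ and $(s_1,s)$, we obtain
\begin{equation}\label{CR}
C_R=\sigma(s,s)-\sigma(s_1,s_1)+\|s\|^2+\langle s,e\rangle+2\phi\langle s,H\rangle.
\end{equation}

\paragraph{A lower bound.}
The first relation also gives $\sigma(u,u)=\int_0^\infty e^{-t}\|\cL e^{t\cL}u\|^2\dd t$. Let $u_t=e^{t\cQ}s$ and $x_k=u_t(k+1)-u_t(k)$. Since $\sum_kx_k=0$, we have $x_2^2\le(m-2)\sum_{k>2}x_k^2$. Hence
\[
\|\cL u_t\|^2-\|u_t\|^2=2\phi\sum_k(k-1)x_k^2\ge\frac m{m-1}\,2\phi\sum_kx_k^2=-\frac m{m-1}\frac{\mathrm d}{\mathrm dt}\|u_t\|^2.
\]
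Consequently,
\[
\sigma(s,s)-\sigma(s_1,s_1)=\int_0^\infty e^t\bigl(\|\cL u_t\|^2-\|u_t\|^2\bigr)\dd t\ge\frac m{m-1}\|s\|^2.
\]
By \eqref{CR},
\[
C_R\ge\Theta_m:=\sum_{2\le k\le m}\frac{2\phi}k\,s(k)\Bigl(\frac{2m-1}{m-1}s(k)+\mathbf 1_{k=2}+2\phi H_k\Bigr).
\]
These explicit rational numbers are all positive. Rounded to one decimal, they are as follows.
\[
\begin{array}{c|ccccccccccc}
m&3&4&5&6&7&8&9&10&11&12&13\\\hline
10^3\Theta_m&1.5&6.2&8.4&9.5&10.1&10.4&10.5&10.6&10.6&10.6&10.5
\end{array}\qedhere
\]
\end{proof}

\section{Extensions}\label{sec-ext}

Theorem~\ref{thm-small} does not extend to both path lengths at once.

\begin{pro}
For $3\le m\le26$, the correlation coefficient of $S_n$ and $Z_n=N_n-\phi K_n$ tends to $1$. Hence the total variation distance between the law of $(S_n,K_n,N_n)$ and the product of the laws of $S_n$ and $(K_n,N_n)$ tends to $1$.
\end{pro}
\begin{proof}
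By \eqref{rec} and \eqref{means}, $\E Z_n$ has toll $O(n^{\gamma_+})$. By Lemma~\ref{lem-transfer}, it is a multiple of $n+1$ up to $O(n^{\gamma_+}\log n)$. Therefore
\[
\bar Z_n=\sum_r\bigl(\bar Z^{(r)}_{I_r}+\bar S^{(r)}_{I_r}\bigr)+o(\sqrt n),\qquad
\bar S_n=\sum_r\bar S^{(r)}_{I_r}+o(\sqrt n),
\]
with uniform errors that depend only on the split. The toll of $\Cov(S_n,Z_n)$ is thus asymptotic to $C_Sn$, and Lemma~\ref{lem-transfer} gives $\Cov(S_n,Z_n)\sim2\phi C_Sn\log n$. The toll of $\V(Z_n)$ is then asymptotic to $4\phi C_Sn\log n$, so $\V(Z_n)\sim4\phi^2C_Sn\log^2n$. This proves the first claim.

For fixed $\eta>0$, the standardized $S_n$ and $Z_n$ are therefore within $\eta$ of each other with probability tending to one. Under the product law this probability is $O(\eta)+o(1)$, since $S_n$ is asymptotically normal.
\end{proof}

Two questions are not settled here. We have not determined the law of $X_n$ given $S_n=k$ when $k$ is more than $c/\ve_n$ standard deviations from the mean. Nor have we treated the fringe-balanced trees and quadtrees considered in \cite{CFHN}, where the analogues of Section~\ref{sec-pos} would need separate proofs.

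\begin{thebibliography}{99}

\bibitem{Ba} M.~S. Bartlett. The characteristic function of a conditional statistic. \emph{J. London Math. Soc.}, 13:62--67, 1938.

\bibitem{BFR} B.~Bollob\'as, J.~A. Fill and O.~Riordan. A local limit theorem for Quicksort key comparisons via multi-round smoothing. arXiv:1701.04365, 2017.

\bibitem{CFHN} H.-H. Chern, M.~Fuchs, H.-K. Hwang and R.~Neininger. Dependence and phase changes in random $m$-ary search trees. \emph{Random Structures Algorithms}, 50:353--379, 2017. arXiv:1501.05135.

\bibitem{CH} H.-H. Chern and H.-K. Hwang. Phase changes in random $m$-ary search trees and generalized quicksort. \emph{Random Structures Algorithms}, 19:316--358, 2001.

\bibitem{FJ} J.~A. Fill and S.~Janson. Smoothness and decay properties of the limiting Quicksort density function. In \emph{Mathematics and Computer Science}, pages 53--64. Birkh\"auser, 2000.

\bibitem{FK04} J.~A. Fill and N.~Kapur. The space requirement of $m$-ary search trees: distributional asymptotics for $m\ge27$. arXiv:math/0405144, 2004.

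\bibitem{FK05} J.~A. Fill and N.~Kapur. Transfer theorems and asymptotic distributional results for $m$-ary search trees. \emph{Random Structures Algorithms}, 26:359--391, 2005.

\bibitem{Gl} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier}, 13:203--210, 1963.

\bibitem{Hw} H.-K. Hwang. Second phase changes in random $m$-ary search trees and generalized quicksort: convergence rates. \emph{Ann. Probab.}, 31:609--629, 2003.

\bibitem{Le} K.~Leckey. On densities for solutions to stochastic fixed point equations. \emph{Random Structures Algorithms}, 54:528--558, 2019.

\bibitem{Mah} H.~M. Mahmoud. \emph{Evolution of Random Search Trees}. Wiley, New York, 1992.

\bibitem{MP} H.~M. Mahmoud and B.~Pittel. Analysis of the space of search trees under the random insertion algorithm. \emph{J. Algorithms}, 10:52--75, 1989.

\bibitem{Mu} N.~M\"uller. Central limit theorem analogues for multicolour urn models. arXiv:1604.02964, 2016.

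\bibitem{NR} R.~Neininger and L.~R\"uschendorf. On the internal path length of $d$-dimensional quad trees. \emph{Random Structures Algorithms}, 15:25--41, 1999.

\bibitem{Ro} U.~R\"osler. A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.}, 25:85--100, 1991.

\end{thebibliography}
\end{document}
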